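\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\defn}{\medskip\noindent{\bf Definition: }}

\title{Separation and concentration points for arbitrary Fuchsian groups
and in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\noindent{\bf Abstract:} Hong and McCullough proved that the conical
limit points of a finitely generated Fuchsian group are exactly its
geodesic separation points. We determine the geodesic separation points
of an arbitrary Fuchsian group, in terms of the self-intersections of a
geodesic ray. We also prove a sharp converse to their theorem: for every
infinitely generated Fuchsian group, the conical limit points that are
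not geodesic separation points have the same Hausdorff dimension as the
whole conical limit set. In dimensions three and higher, their theorem
extends with a stronger conclusion to all lattices and to convex
cocompact groups with Fuchsian ends. Finally, we answer their question
by showing that concentration points are conical in every dimension.
\end{quote}

\noindent{\footnotesize Mathematics Subject Classification: Primary
20H10; Secondary 30F35, 30F40, 57M50}

\section{Introduction}

Let $\Gamma$ be a discrete group of orientation-preserving M\"obius
transformations of the Poincar\'e ball $B^m$. One way to tell its limit
points apart is to ask which neighborhoods of a limit point
$p\in S^{m-1}$ the group is able to shrink down onto $p$. This approach
is developed in \cite{AHM,HM,McC}, where the following notions
originate. Neighborhoods are always open, and $\Gamma$ may have torsion.

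\defn An open set $U\subseteq S^{m-1}$ {\it can be concentrated} at $p$
if each neighborhood $V$ of $p$ admits a $\gamma\in\Gamma$ with
$p\in\gamma U\subseteq V$. If this holds for all small enough connected
neighborhoods $U$ of $p$, then $p$ is a {\it concentration point}. If it
holds for some neighborhood $U$, with the added requirement
$p\in\gamma V$, then $p$ is a {\it controlled concentration point}.

\defn Suppose $m=2$. We call $p$ a {\it geodesic separation point} if,
for all small enough open arcs $U$ containing $p$, at least one of $U$
and $S^1-\overline U$ can be concentrated at $p$.
\medskip

For Fuchsian groups, each of the properties ``controlled concentration
point'', ``concentration point'', ``geodesic separation point'' and
``conical limit point'' implies the next \cite{HM}. The main theorem of
Hong and McCullough \cite[\S3]{HM} reverses the last implication under a
finiteness hypothesis:

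\begin{quote}\it
If $\Gamma$ is a finitely generated Fuchsian group, then each limit
point that is not a parabolic fixed point is a geodesic separation
point.
\end{quote}

\noindent They construct one infinitely generated group with conical
limit points that are not geodesic separation points
\cite[proposition~5.1]{HM}. They also leave open whether concentration
points are conical when $m\geq3$. Later work, such as \cite{JKLO}, has
dealt with controlled concentration, and we know of no improvement of
the theorem above.

Our aim is to remove the finiteness hypothesis and to raise the
dimension. Let $\alpha\colon\mathbb R\to B^m$ be a unit speed geodesic
with $\alpha(+\infty)=p$. We call $\alpha_T=\alpha([T,\infty))$ a {\it
tail} of $\alpha$, and put
$$\Gamma_T=\langle\,\gamma\in\Gamma :
\gamma\alpha_T\cap\alpha_T\neq\emptyset\,\rangle .$$
This is the group carried by the image of the tail in $B^m/\Gamma$. It
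decreases as $T$ grows. In higher dimensions, the role of arcs is played
by round balls.

\defn We call $p$ a {\it round concentration point} if all small enough
round balls $U$ containing $p$ can be concentrated at $p$. We call it a
{\it round separation point} if, for all such $U$, either $U$ or
$S^{m-1}-\overline U$ can be concentrated at $p$.
\medskip

\noindent For $m=2$ these are the concentration points and the geodesic
separation points. Our results are as follows.

\begin{enumerate}
\item For an arbitrary Fuchsian group, $p$ is a geodesic separation
point if and only if either it is a controlled concentration point, or
the groups $\Gamma_T$ are eventually constant and nontrivial
(theorem~\ref{criterion}).
\item For every infinitely generated Fuchsian group, the conical limit
points that are not geodesic separation points have Hausdorff dimension
equal to the critical exponent $\delta(\Gamma)$, which is the largest
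possible value (theorem~\ref{dimension}). So the agreement of the two
kinds of points characterizes finite generation
(corollary~\ref{converse}).
\item If $m\geq3$ and $\Gamma$ is a lattice, or is convex cocompact with
Fuchsian ends, then every conical limit point is a round concentration
point (theorem~\ref{round}). This is stronger than the separation
property, and its analogue for $m=2$ is false \cite[theorem~4.3]{HM}. A
parabolic fixed point of a lattice is a round concentration point
exactly when the lattice is nonarithmetic (theorem~\ref{cusp}).
\item For every discrete group in every dimension, concentration points
are conical limit points (theorem~\ref{conical}).
\end{enumerate}

One natural statement remains out of reach. We have not decided whether,
for $m\geq3$, every conical limit point of an arbitrary geometrically
finite group is a round separation point.

Several ideas in \S\S2 and 3 come from \cite{HM}: the lamination of
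geodesics on which a ray accumulates, the reversal argument in
lemma~\ref{controlled}, the use of axes to detect returns of the ray,
and the passage to the stabilizer of a complementary region. A related
decomposition of surfaces, along the geodesics that cross no member of a
given family, appears in \cite{BIPP}. The Cantor set construction in \S4
follows the method of Bishop and Jones \cite{BJ}; see \cite{C,MY} for
full-dimension results on other classes of limit points. Section~5 rests
on rigidity theorems for geodesic hyperplanes, which are quoted there.

We use \cite{B} for the basic theory of M\"obius groups and \cite{CB}
for laminations. For a subgroup $G$ we write $\Lambda(G)$ for its limit
set and $N(G)$ for the convex hull of $\Lambda(G)$. Two geodesics {\it
cross} if they meet transversely.

\section{Limit geodesics and controlled concentration points}

This section collects three lemmas. The first two hold in all
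dimensions, and relate concentration to the geodesics on which the
translates of the tails of $\alpha$ accumulate.

Call a unit tangent vector $v$ of $B^m$ a {\it limit vector} if
$v=\lim\gamma_k\alpha'(t_k)$ for some $\gamma_k\in\Gamma$ and
$t_k\to+\infty$. Call the geodesic tangent to it a {\it limit geodesic}.
The limit vectors form a closed set, invariant under $\Gamma$ and under
the geodesic flow. This set is nonempty exactly when $p$ is conical. If
$q$ and $r$ are the forward and backward endpoints of $v$, then
\begin{equation}\label{conv}
\gamma_kp\to q,\qquad \gamma_kz\to r\ \text{ uniformly on compact
subsets of }\overline{B^m}-\{p\}.
\end{equation}
To see this, let $\tau_t$ be the translation by $t$ along $\alpha$, and
note that the isometries $\gamma_k\tau_{t_k}$ form a relatively compact
set. In particular, $q$ and $r$ lie in $\Lambda(\Gamma)$.

\begin{lemma}\label{crossing}
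Let $U\subseteq S^{m-1}$ be open. If some limit vector has its forward
endpoint in $U$ and its backward endpoint outside $\overline U$, then
$U$ can be concentrated at $p$.
\end{lemma}

\begin{proof}[Proof of \ref{crossing}]
Let $V$ be a neighborhood of $p$. By \eqref{conv}, for large $k$ we have
$\gamma_kp\in U$ and $\gamma_k(S^{m-1}-V)\cap U=\emptyset$. Thus
$p\in\gamma_k^{-1}U\subseteq V$.
\end{proof}

We need the following criterion from \cite{AHM}: $p$ is a controlled
concentration point if and only if there are $r\neq p$ and distinct
$\gamma_k\in\Gamma$ with $\gamma_kp\to p$ and $\gamma_kx\to r$ for all
$x\in S^{m-1}-\{p\}$.

\begin{lemma}\label{controlled}
The point $p$ is a controlled concentration point if and only if it is
an endpoint of a limit geodesic.
\end{lemma}

\begin{proof}[Proof of \ref{controlled}]
Given a sequence as in the criterion, the geodesics $\gamma_k\alpha$
converge to the geodesic from $r$ to $p$, while $\gamma_k\alpha(0)\to
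r$. So this geodesic is a limit geodesic.

Conversely, a limit vector with forward endpoint $p$ gives such a
sequence, by \eqref{conv}. Suppose instead that $p$ is the backward
endpoint of $v=\lim\gamma_k\alpha'(t_k)$. The geodesic of $v$, traversed
backward, is asymptotic to $\alpha$. Hence it carries limit vectors
$w_k$ whose distance to $-\alpha'(t_k)$ tends to $0$. Then
$\gamma_kw_k\to-v$, so $-v$ is a limit vector, and its forward endpoint
is $p$.
\end{proof}

In particular, a fixed point of a hyperbolic element is a controlled
concentration point, since the axis is a limit geodesic.

Now let $m=2$, and let $G\subseteq\Gamma$ be nonelementary. A geodesic
{\it separates} $\Lambda(G)$ if both open arcs bounded by its endpoints
meet $\Lambda(G)$; equivalently, if it meets $\Int N(G)$. A point of
$\Lambda(G)$ is {\it two-sided} if $\Lambda(G)$ accumulates at it from
both sides. Every geodesic ending at a two-sided point has a tail in
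$\Int N(G)$. Recall that $\Lambda(G)$ is perfect, and that the endpoint
pairs of the axes of $G$ are dense in $\Lambda(G)\times\Lambda(G)$.

\begin{lemma}\label{linking}
Let $G$ be a nonelementary subgroup of the Fuchsian group $\Gamma$, and
let $Y\subseteq B^2$ be nonempty, path connected and $G$-invariant.
\begin{enumerate}
\item[{\rm(a)}] Every geodesic that separates $\Lambda(G)$ meets $Y$.
\item[{\rm(b)}] Suppose $\gamma Y\cap Y=\emptyset$ for all
$\gamma\in\Gamma-G$. Then $N(G)$ and $\gamma N(G)$ have disjoint
interiors for all $\gamma\in\Gamma-G$, and no $\Gamma$-translate of a
side of $N(G)$ meets $\Int N(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of \ref{linking}]
For each hyperbolic $g\in G$, the set $Y$ contains a $g$-periodic path,
and this path has the same endpoints as the axis of $g$. A geodesic that
separates $\Lambda(G)$ crosses some axis, so it meets the corresponding
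path. This proves (a).

Suppose the interiors of $N(G)$ and $\gamma N(G)$ meet. The open ideal
triangles with vertices in $\Lambda(G)$ fill out a dense subset of
$N(G)$, and likewise for $\gamma N(G)$. So some such triangle for
$\Lambda(G)$ overlaps one for $\gamma\Lambda(G)$. As the limit sets are
perfect, we may perturb the six vertices to be distinct. Then a side of
one triangle crosses a side of the other. Hence an axis of $G$ crosses
an axis of $\gamma G\gamma^{-1}$. The corresponding paths in $Y$ and
$\gamma Y$ must meet, so $\gamma\in G$.

Finally, let $\mu$ be a side of $N(G)$. If $\gamma\mu$ met $\Int N(G)$,
then so would $\Int\gamma N(G)$. Then $\gamma\in G$, and $\gamma\mu$
would be a side of $N(G)$, which is absurd.
\end{proof}

\section{Geodesic separation points}

Throughout this section $\Gamma$ is an arbitrary Fuchsian group and $p$
is a limit point. We say that a geodesic {\it can be concentrated} at
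$p$ if one of the two open arcs bounded by its endpoints can be. Besides
identifying the geodesic separation points, the theorem below says
exactly which geodesics can be concentrated at those that are not
controlled concentration points.

\begin{theorem}\label{criterion}
Let $\alpha$ be any geodesic ending at $p$. Then $p$ is a geodesic
separation point if and only if at least one of the following holds.
\begin{enumerate}
\item[{\rm(i)}] $p$ is a controlled concentration point.
\item[{\rm(ii)}] There is a nontrivial subgroup $H$ with $\Gamma_T=H$
for all large $T$.
\end{enumerate}
If {\rm(ii)} holds and {\rm(i)} does not, then $H$ is nonelementary, and
a geodesic can be concentrated at $p$ if and only if one of its
translates meets $\Int N(H)$.
\end{theorem}

Neither alternative implies the other. If $\Gamma$ is torsionfree and
$\alpha$ covers a nonclosed leaf of a compact lamination, then every
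$\Gamma_T$ is trivial, while (i) holds by \cite[\S2]{HM}. The points of
\cite[theorem~4.3]{HM} are geodesic separation points for which (i)
fails.

We work in the upper half-plane, with $p=\infty$ and $\alpha(t)=ie^t$. A
geodesic {\it encloses} $R>0$ if it has finite endpoints $a<-R$ and
$b>R$. It then crosses $\alpha$ at a time greater than $\log R$. In
these terms:
\begin{itemize}
\item a geodesic can be concentrated exactly when, for every $R$, one of
its translates encloses $R$;
\item $p$ is a geodesic separation point exactly when, for some $R_0$,
all geodesics enclosing $R_0$ can be concentrated.
\end{itemize}
By lemma~\ref{crossing}, a geodesic that crosses a limit geodesic can be
concentrated.

A geodesic with endpoints $a<0<b$ crosses $\alpha$ at height
$\sqrt{|a|b}$. This gives the following alternative.
\begin{itemize}
\item[$(*)$] If geodesics $\mu_k$ meet $\alpha$ at times tending to
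$+\infty$, then either every $R$ is enclosed by some $\mu_k$, or a
subsequence converges to a geodesic ending at $p$.
\end{itemize}

The proof of the theorem splits according to whether the tails of
$\alpha$ meet limit geodesics. We treat the two cases as lemmas.

\begin{lemma}\label{caseone}
Suppose that $p$ is not a controlled concentration point, and that some
tail $\alpha_T$ meets no limit geodesic. Then $p$ is not a geodesic
separation point.
\end{lemma}

\begin{proof}[Proof of \ref{caseone}]
If two limit geodesics crossed, a translate of $\alpha_T$ approximating
one would meet the other. So the limit geodesics form a
$\Gamma$-invariant lamination, possibly empty. Let $E$ be the
complementary region containing $\alpha_T$, let $G$ be its stabilizer,
and let $I$ be its closed set of ideal points. Then $E$ is the interior
of the convex hull of $I$, and $I$ contains $p$ and $\Lambda(G)$.

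By lemma~\ref{controlled}, no side of $E$ ends at $p$. So $I$
accumulates at $p$ from both sides. Fix any $R_0>e^T$. A geodesic that
encloses $R_0$ and has its endpoints in $I$ meets $\alpha_T$. It is
therefore not a side of $E$, and so lies in $E$. We will find such a
geodesic that cannot be concentrated.

Suppose first that $\Lambda(G)$ accumulates at $p$ from both sides. Then
the axis $A$ of some hyperbolic $g\in G$ encloses $R_0$, and $A\subset
E$. If $A$ could be concentrated, there would be $\gamma_k\in\Gamma$ and
$t_k\to\infty$ with $\gamma_k\alpha(t_k)\in A$. After multiplying
$\gamma_k$ by powers of $g$, these points lie in a compact segment of
$A$. So a limit geodesic meets $A$, contradicting $A\subset E$.

Otherwise, by symmetry, we may assume that $\Lambda(G)$ misses an
interval $(R_1,\infty)$. Let $\lambda$ be any geodesic that encloses
$R_0$ and has its endpoints in $I$. Suppose that translates $g_k\lambda$
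enclose numbers $R_k\to\infty$. For large $k$ they meet $\alpha_T$, so
$g_kE=E$ and $g_k\in G$. Passing to a subsequence, the $g_k$ are
distinct, and one endpoint $c$ of $\lambda$ satisfies
$g_kc\in(R_1,\infty)$ and $g_kc\to\infty$.

Thus $c$ is an ordinary point of $G$ whose orbit accumulates at $p$, so
$p\in\Lambda(G)$. Hence $p$ is an endpoint of the interval of
discontinuity $J$ of $G$ that contains $(R_1,\infty)$. Each
$g_kg_1^{-1}$ carries a point of $J$ into $J$, so it preserves $J$ and
fixes $p$. It is not hyperbolic, because $p$ is not a controlled
concentration point. It is therefore a horizontal translation. But then
all the $g_k\lambda$ have the same Euclidean diameter, contradicting
$R_k\to\infty$.
\end{proof}

\begin{lemma}\label{casetwo}
Suppose that $p$ is not a controlled concentration point, and that every
tail of $\alpha$ meets a limit geodesic.
\begin{enumerate}
\item[{\rm(a)}] If geodesics $\mu_k$ cross no limit geodesic, and meet
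$\alpha$ at times tending to $+\infty$, then every $R$ is enclosed by
some $\mu_k$.
\item[{\rm(b)}] A geodesic $\lambda$ can be concentrated if and only if
every tail of $\alpha$ meets a translate of $\lambda$.
\item[{\rm(c)}] For every $T$, the group $\Gamma_T$ is nonelementary and
$p$ is a two-sided point of $\Lambda(\Gamma_T)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of \ref{casetwo}]
The limit geodesics form a closed set, and by lemma~\ref{controlled}
none of them ends at $p$. So $(*)$ shows that every $R$ is enclosed by a
limit geodesic. Consequently every geodesic ending at $p$ crosses a
limit geodesic. Since crossing is an open condition, no subsequence of
the $\mu_k$ in (a) can converge to a geodesic ending at $p$. Now (a)
follows from $(*)$.

In (b), necessity is clear. For sufficiency, apply lemma~\ref{crossing}
if $\lambda$ crosses a limit geodesic. If it does not, apply (a) to its
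translates.

For (c), take $R>e^T$ and a limit geodesic $\ell$ enclosing $R$, tangent
to $\lim\gamma_k\alpha'(t_k)$. It crosses $\alpha$ after time $T$. Hence
$\gamma_k\alpha_T$ meets $\alpha_T$ for large $k$, and so
$\gamma_k\in\Gamma_T$. By \eqref{conv}, the endpoint
$r=\lim\gamma_k\alpha(0)$ of $\ell$ lies in $\Lambda(\Gamma_T)$. As
$|r|>R$ and $R$ is arbitrarily large, $p\in\Lambda(\Gamma_T)$. Therefore
the other endpoint $q=\lim\gamma_kp$ of $\ell$ lies in
$\Lambda(\Gamma_T)$ as well. Thus $\Lambda(\Gamma_T)$ meets both
$(-\infty,-R)$ and $(R,\infty)$ for every $R$.
\end{proof}

\begin{proof}[Proof of \ref{criterion}]
If (i) holds, then a limit geodesic ends at $p$. Every geodesic
enclosing a large enough number crosses it, so $p$ is a geodesic
separation point. Assume from now on that (i) fails.

Let $X_T$ be the union of the $\Gamma_T$-translates of $\alpha_T$. By
the definition of $\Gamma_T$, this set is path connected, and $\gamma
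X_T\cap X_T=\emptyset$ for $\gamma\notin\Gamma_T$. So both parts of
lemma~\ref{linking} apply whenever $\Gamma_T$ is nonelementary.

Suppose that (ii) holds. If $p$ were an ordinary point of $H$, a far
enough tail would be disjoint from all its nontrivial $H$-translates,
and $\Gamma_T$ would be trivial for large $T$. So $p\in\Lambda(H)$. If
$H$ were elementary, then, since $p$ is not a hyperbolic fixed point,
$H$ would consist of horizontal translations. Again $\Gamma_T$ would be
trivial. So $H$ is nonelementary, and lemma~\ref{linking}(a) gives:
\begin{itemize}
\item[$(**)$] If a geodesic separates $\Lambda(H)$, then every tail of
$\alpha$ meets one of its translates.
\end{itemize}

Choose an axis $A$ of $H$ that separates $\Lambda(H)$. By $(**)$ there
are $\gamma_k\in\Gamma$ and $t_k\to\infty$ with $\gamma_k\alpha(t_k)\in
A$, and we may take these points in a compact segment of $A$. So some
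limit geodesic $\ell$ meets $A$. Whether it equals $A$ or crosses $A$,
it separates $\Lambda(H)$. Applying $(**)$ to $\ell$, we see that the
hypotheses of lemma~\ref{casetwo} hold.

By $(**)$ and lemma~\ref{casetwo}(b), a geodesic can be concentrated if
one of its translates meets $\Int N(H)$. The converse holds because
$\Int N(H)$ contains a tail of $\alpha$, by lemma~\ref{casetwo}(c). If
$y\in\Lambda(H)$ is finite and $R_0>|y|$, then every geodesic enclosing
$R_0$ separates $y$ from $p$, and so can be concentrated. Hence $p$ is a
geodesic separation point.

Conversely, suppose that $p$ is a geodesic separation point. By
lemma~\ref{caseone}, the hypotheses of lemma~\ref{casetwo} hold. In
particular every $\Gamma_T$ is nonelementary. Suppose for contradiction
that for every $T$ there is $T'>T$ with $\Gamma_{T'}\neq\Gamma_T$.

For $\gamma\in\Gamma_T-\Gamma_{T'}$, the sets $N(\Gamma_{T'})$ and
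$\gamma N(\Gamma_{T'})$ both lie in $N(\Gamma_T)$ and have disjoint
interiors. Hence $N(\Gamma_{T'})\neq N(\Gamma_T)$, and some side $\mu$
of $N(\Gamma_{T'})$ separates $\Lambda(\Gamma_T)$. By
lemma~\ref{linking}(a), a translate $\mu_T$ of $\mu$ meets $\alpha_T$.
By lemma~\ref{linking}(b), no translate of $\mu$ meets $\Int
N(\Gamma_{T'})$, and this set contains a tail of $\alpha$. So $\mu_T$
cannot be concentrated, and in particular it crosses no limit geodesic.

Letting $T\to\infty$, lemma~\ref{casetwo}(a) shows that every $R$ is
enclosed by some $\mu_T$. This contradicts the assumption that $p$ is a
geodesic separation point. So (ii) holds.
\end{proof}

\section{The infinitely generated case}

We now show that the theorem of Hong and McCullough fails for every
infinitely generated group, and on a set of the largest possible
dimension. The {\it critical exponent} $\delta(\Gamma)$ is the abscissa
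of convergence of $\sum_{\gamma\in\Gamma}e^{-s\,d(0,\gamma0)}$. For
nonelementary $\Gamma$ it is positive, and it equals the Hausdorff
dimension of the conical limit set \cite{BJ}. In this section we use the
disc model.

\begin{theorem}\label{dimension}
Let $\Gamma$ be an infinitely generated Fuchsian group. Then the set of
conical limit points of $\Gamma$ that are not geodesic separation points
has Hausdorff dimension $\delta(\Gamma)$.
\end{theorem}

The points we construct lie in nested convex hulls that shrink to a
point. The first lemma supplies the hulls.

\begin{lemma}\label{chain}
Let $\Gamma$ be infinitely generated, and let $A\subset\Gamma$ be a
finite set generating a nonelementary group. There is a strictly
decreasing chain $\Gamma=G_1\supset G_2\supset\cdots$ of subgroups
containing $A$, each of which satisfies the conclusions of
lemma~\ref{linking}{\rm(b)}.
\end{lemma}

\begin{proof}[Proof of \ref{chain}]
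The orbifold $B^2/\Gamma$ is noncompact. So it has a spine: a connected,
locally finite embedded graph, having the cone points among its
vertices, whose preimage in $B^2$ is a tree. Push the graph slightly off
each cone point, and join it back to that point by a short edge. We may
thus assume that cone points have valence one.

Fix a maximal tree in the spine. Let $e_1,e_2,\dots$ be the edges that
either lie outside this tree or end at a cone point. Then $\Gamma$ is
the free product of nontrivial cyclic groups $C_1,C_2,\dots$, one for
each $e_i$. There are infinitely many of them, since $\Gamma$ is
infinitely generated.

Choose $n$ with $A\subset C_1*\cdots*C_n$, and let $G_k$ be generated by
the $C_i$ with $i\leq n$ or $i\geq n+k$. Delete from the spine the edges
$e_{n+1},\dots,e_{n+k-1}$, together with any cone points at which they
end. What remains is connected, and $G_k$ is the stabilizer of a
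component $Y$ of its preimage. Now apply lemma~\ref{linking}(b).
\end{proof}

The second lemma supplies the dimension. It is a form of the
construction in \cite{BJ}.

\begin{lemma}\label{ifs}
Let $\Gamma$ be nonelementary and $0<s<\delta(\Gamma)$. There are a
closed arc $I\subset S^1$, a finite set $A\subset\Gamma$ and $\rho>0$
such that the arcs $aI$, $a\in A$, are pairwise disjoint and lie in
$\Int I$, such that $\rho\leq|a'|\leq1/2$ on $I$ for all $a\in A$, and
such that $(\#A-2)\rho^s\geq1$.
\end{lemma}

\begin{proof}[Proof of \ref{ifs}]
Fix $s<u<u'<\delta(\Gamma)$, and write $d_\gamma=d(0,\gamma0)$. By
compactness there is $(x,y)\in S^1\times S^1$ such that $\sum
e^{-u'd_\gamma}$ still diverges when restricted to those $\gamma$ with
$(\gamma0,\gamma^{-1}0)$ in any given neighborhood of $(x,y)$. Replacing
each $\gamma$ by $f\gamma$, for a fixed $f\in\Gamma$ with $fx\neq y$, we
may assume $x\neq y$.

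Take a closed arc $I$ with $x\in\Int I$ and $y\notin I$. We have
$$|\gamma'(z)|=\frac{1-|\gamma^{-1}0|^2}{|z-\gamma^{-1}0|^2},\qquad
|\gamma z-\gamma0|^2=|\gamma'(z)|\,|\gamma'(0)|\qquad(z\in S^1).$$
So for a small enough neighborhood of $(x,y)$ there is $C$ such that the
corresponding elements satisfy $\gamma I\subset\Int I$ and
$$C^{-1}e^{-d_\gamma}\leq|\gamma'(z)|\leq Ce^{-d_\gamma},\qquad
|\gamma z-\gamma0|\leq Ce^{-d_\gamma}\qquad(z\in I).$$

For infinitely many $n$, at least $e^{un}$ of these elements have $n\leq
d_\gamma<n+1$. If the arcs $\gamma I$ of two of them meet, then their
orbit points $\gamma0$ are a bounded hyperbolic distance apart. By
discreteness, we can select at least $ce^{un}$ of them with pairwise
disjoint arcs, where $c>0$ does not depend on $n$. For large $n$, this
set $A$ and $\rho=C^{-1}e^{-n-1}$ have the required properties.
\end{proof}

\begin{proof}[Proof of \ref{dimension}]
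Only the lower bound needs proof. Fix $0<s<\delta(\Gamma)$, and take
$I$, $A$ and $\rho$ from lemma~\ref{ifs}. Each $a\in A$ is hyperbolic,
with attracting fixed point $a^+\in aI$ and repelling fixed point
$a^-\notin I$. Let $b,c\in A$ be the elements whose arcs are outermost
in $I$. Put $A'=A-\{b,c\}$, and fix $a\in A'$. Take the groups $G_k$
from lemma~\ref{chain}, and write $\Lambda_k=\Lambda(G_k)$ and
$N_k=N(G_k)$.

We first find elements $g_k\in G_k$ with
\begin{equation}\label{gk}
g_kI\subset\Int I,\qquad |g_k'|\leq1/2\ \text{ on }I,\qquad
g_k\Lambda_{k+1}\subset I .
\end{equation}
Pick $h\in G_k-G_{k+1}$. The axis of $a$ separates $b^+$ from $c^+$, and
$\Lambda_{k+1}$ is $a$-invariant. So $a^-$ is a two-sided point of
$\Lambda_{k+1}$. If $a^-$ belonged to $h\Lambda_{k+1}$, a geodesic in
$hN_{k+1}$ ending at $a^-$ would enter $\Int N_{k+1}$, and the interiors
of the two hulls would meet. Hence $a^-\notin h\Lambda_{k+1}$. Since
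$a^+\in\Lambda_{k+1}$, the element $g_k=a^nha^n$ satisfies \eqref{gk}
for large $n$.

Let $\rho_k=\min_I|g_k'|$. Choose $j_1<j_2<\cdots$ growing so fast that
$\prod_{j_k\leq j}\rho_k=e^{-o(j)}$ as $j\to\infty$. Since
$\rho_k\leq1/2$, only $o(j)$ of the $j_k$ are at most $j$. Consider all
sequences $(w_j)$ in which $w_{j_k}=g_k$ and all other terms lie in
$A'$. Put $W_j=w_1\cdots w_j$. The arcs $W_jI$ are nested and shrink to
a point. Let $K$ be the set of points obtained in this way.

To estimate the dimension of $K$, choose the free terms independently
and uniformly from $A'$. This defines a probability measure on $K$. Let
$\eta$ be the least distance between two of the arcs $aI$, $a\in A$,
with distances measured along $I$. Two sequences that differ in one of
their first $j$ terms give points at distance at least
$$r_j=\eta\rho^j\prod_{j_k\leq j}\rho_k=\rho^{\,j+o(j)} .$$
So a set of diameter less than $r_j$ has measure at most
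$(\#A')^{-j+o(j)}\leq\rho^{\,sj-o(j)}$. Hence a set of diameter $r$ has
measure at most $r^{s-o(1)}$ as $r\to0$. The mass distribution principle
gives $\dim K\geq s$.

Next we show that each $p\in K$ is conical. Fix $z\notin I$. Then
$W_j^{-1}z\notin I$. Whenever $w_{j+1}\in A'$, the point $W_j^{-1}p$
lies in the compact subset $\bigcup_{a\in A}aI$ of $\Int I$. For these
$j$, the map $W_j^{-1}$ carries the geodesic from $z$ to $p$ to one that
meets a fixed compact set. So the points $W_j0$ stay a bounded distance
from that geodesic. They converge to $p$, because they are also a
bounded distance from the geodesics spanning the arcs $W_jI$.

Finally, we show that $p$ is not a geodesic separation point. Fix $k$,
and put $W=W_{j_k}$. All terms after the $j_k$-th lie in $G_{k+1}$, so
$W_j\Lambda_{k+1}=W\Lambda_{k+1}$ for $j\geq j_k$. Whenever also
$w_{j+1}\in A'$, the points $W_jb^+$ and $W_jc^+$ of this set lie in
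$W_jI$ on opposite sides of $p$. Thus $p$ is a two-sided point of
$W\Lambda_{k+1}$, and $\Int WN_{k+1}$ contains a tail of any geodesic
ending at $p$.

By \eqref{gk}, $W\Lambda_{k+1}\subset W_{j_k-1}I$. Let $U_k$ be the
interior of the smallest subarc of $W_{j_k-1}I$ that contains
$W\Lambda_{k+1}$. It is a neighborhood of $p$, and the geodesic spanning
it is a side of $WN_{k+1}$. By lemma~\ref{chain}, no translate of this
geodesic meets $\Int WN_{k+1}$. So it cannot be concentrated at $p$.
Since the $U_k$ shrink to $p$, the point $p$ is not a geodesic
separation point. Letting $s\to\delta(\Gamma)$ completes the proof.
\end{proof}

\begin{corollary}\label{converse}
A Fuchsian group is finitely generated if and only if all of its conical
limit points are geodesic separation points.
\end{corollary}

\begin{proof}[Proof of \ref{converse}]
A conical limit point is not a parabolic fixed point, so the finitely
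generated case is the theorem of \cite{HM} quoted in \S1. An infinitely
generated group is nonelementary, so $\delta(\Gamma)>0$, and
theorem~\ref{dimension} applies.
\end{proof}

\section{Round balls in higher dimensions}

Let $m\geq3$. In this section $\Gamma$ is either a lattice, or a
torsionfree convex cocompact group {\it with Fuchsian ends}. The latter
means that the convex core has nonempty interior and totally geodesic
boundary. The complement of $\Lambda(\Gamma)$ is then a union of round
balls with disjoint closures.

Let $\mathcal D$ be the space of open round balls $D\subset S^{m-1}$
such that both $D$ and $S^{m-1}-\overline D$ meet $\Lambda(\Gamma)$. We
may regard it as a space of oriented hyperplanes. For a lattice it
contains all round balls. We use the following known result.

\begin{itemize}
\item[(R)] Every $\Gamma$-orbit in $\mathcal D$ is closed or dense in
$\mathcal D$. Every nonempty open subset of $\mathcal D$ meets all but
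finitely many of the closed orbits.
\end{itemize}

For lattices, the first assertion is due to Ratner \cite{R} and Shah
\cite{S}. The second is a consequence of the theorem of Mozes and Shah
\cite{MS}; see \cite[\S3.1]{BFMS} for the deduction. In this case the
closed orbits correspond to the finite-volume totally geodesic
hypersurfaces of $B^m/\Gamma$.

For Fuchsian ends, (R) is due to McMullen, Mohammadi and Oh \cite{MMO}
when $m=3$, and to Lee and Oh in general. It is the codimension one case
of the corollary on orbits of spheres in \cite[\S1]{LO}. That corollary
applies to spheres meeting $\Lambda(\Gamma)$ in at least two points,
which holds for $\partial D$ whenever $D\in\mathcal D$. Indeed, otherwise
$\partial D$ would lie in the closure of one complementary ball of
$\Lambda(\Gamma)$, and one of its sides would miss $\Lambda(\Gamma)$.

\begin{theorem}\label{round}
Let $m\geq3$, and let $\Gamma$ be a lattice or a convex cocompact group
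with Fuchsian ends. Then every conical limit point of $\Gamma$ is a
round concentration point.
\end{theorem}

\begin{proof}[Proof of \ref{round}]
Let $p$ be conical, and take a limit vector with forward and backward
endpoints $q$ and $r$. The balls $D$ with $q\in D$ and
$r\notin\overline D$ form a nonempty open subset of $\mathcal D$. By
lemma~\ref{crossing}, they and all their translates can be concentrated
at $p$. By (R), the members of $\mathcal D$ that cannot be concentrated
at $p$ therefore form finitely many orbits $\Gamma D_1,\dots,\Gamma
D_n$.

For each $i$ there is a neighborhood $V_i$ of $p$ such that no $\gamma$
satisfies $p\in\gamma D_i\subseteq V_i$. Choose a neighborhood $V$ of
$p$ that lies in all the $V_i$ and whose closure misses some limit
point. A round ball $D$ with $p\in D\subseteq V$ belongs to $\mathcal
D$, and to none of the orbits $\Gamma D_i$. So it can be concentrated at
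$p$.
\end{proof}

The remaining limit points of a lattice are its parabolic fixed points.
When $m=2$ these are never geodesic separation points. In higher
dimensions their behavior detects arithmeticity, through two known
facts. A nonarithmetic lattice has only finitely many finite-volume
totally geodesic hypersurfaces \cite[theorem~1.1]{BFMS}. A noncocompact
arithmetic lattice is commensurable with the integral orthogonal group
of a rational quadratic form (see \cite{LM}), and so has infinitely
many.

\begin{theorem}\label{cusp}
Let $m\geq3$, and let $p$ be a parabolic fixed point of a lattice
$\Gamma$. If $\Gamma$ is nonarithmetic, then $p$ is a round
concentration point. If $\Gamma$ is arithmetic, then $p$ is not even a
round separation point.
\end{theorem}

\begin{proof}[Proof of \ref{cusp}]
For each neighborhood $V$ of $p$, the balls $D$ with $p\in D$ and
$\overline D\subset V$ form a nonempty open set. So a ball with dense
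orbit can be concentrated at $p$. If $\Gamma$ is nonarithmetic, there
are only finitely many other orbits, and we finish as in the proof of
theorem~\ref{round}.

If $\Gamma$ is arithmetic, there are infinitely many closed orbits. By
(R), there are arbitrarily small balls $D\ni p$ with closed orbit. Let
$P$ be the hyperplane spanning the boundary of one of them. Fix a
$\Gamma$-invariant family of disjoint horoballs at the parabolic fixed
points. Since $P$ has finite volume modulo its stabilizer, it is covered
by the translates of a compact set $C$ together with horoballs of the
family based at points of $\partial P$.

A small enough horoball at $p$ misses $\Gamma C$ and all horoballs of
the family based at other points. Every translate of $P$ that meets it
must therefore have $p$ on its boundary. Put $p=\infty$ in the upper
half-space model. Then the translates of $\partial D$ that avoid $p$ are
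spheres of bounded Euclidean radius. So neither $D$ nor
$S^{m-1}-\overline D$ can be concentrated at $p$.
\end{proof}

\section{Concentration points are conical}

We end with the question raised in \cite[\S3]{HM}, where the case $m=2$
is proved. By theorem~\ref{cusp}, round balls alone cannot settle it,
since a parabolic fixed point can be a round concentration point. We use
balls with slits instead.

\begin{theorem}\label{conical}
Let $m\geq3$, let $\Gamma$ be any discrete group of M\"obius
transformations of $B^m$, and let $p$ be a limit point that is not
conical. Then $p$ has arbitrarily small neighborhoods, homeomorphic to
open balls, that cannot be concentrated at $p$. In particular, every
concentration point is a conical limit point.
\end{theorem}

\begin{proof}[Proof of \ref{conical}]
Choose distinct points $x_1,x_2\in S^{m-1}-\Gamma p$. We claim that for
each $\epsilon>0$, only finitely many $\gamma\in\Gamma$ satisfy
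\begin{equation}\label{far}
|\gamma p-\gamma x_1|\geq\epsilon\quad\text{and}\quad
|\gamma p-\gamma x_2|\geq\epsilon .
\end{equation}
Suppose that distinct elements $\gamma_k$ satisfy \eqref{far}. After
passing to a subsequence, $\gamma_k^{-1}0$ converges to a point $z\in
S^{m-1}$, and $\gamma_k$ converges to a constant on $S^{m-1}-\{z\}$.
Some $x_i$ differs from $z$, so \eqref{far} forces $z=p$. By
\eqref{far}, the images under $\gamma_k$ of the geodesic from $x_1$ to
$p$ meet a fixed compact set. So the points $\gamma_k^{-1}0$ converge to
$p$ within a bounded distance of that geodesic. This makes $p$ conical,
a contradiction, and the claim follows.

Let $D$ be any small round ball that contains $p$ but neither $x_1$ nor
$x_2$. Put
$$\Sigma=\{\gamma\in\Gamma:\gamma p\in D,\ \gamma x_1\notin D,\
\gamma x_2\notin D\},\qquad Q=\Sigma p-\{p\}.$$
By the claim, each compact subset of $D$ contains $\gamma p$ for only
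finitely many $\gamma\in\Sigma$.

By stereographic projection, regard $D$ as a Euclidean ball in $\mathbb
R^{m-1}$. Since $m-1\geq2$, there is a point $o\in D$ that lies on no
line through two points of the countable set $\Gamma\{p,x_1,x_2\}$. For
each $y\in Q$, remove from $D$ the segment that starts at $y$, including
$y$, and runs directly away from $o$ to $\partial D$. These segments
form a locally finite family in $D$. So the remaining set $U$ is open
and star-shaped about $o$, and hence homeomorphic to an open ball. It
misses $Q$. By the choice of $o$, it contains $p$ and every point of
$\Gamma\{x_1,x_2\}$ that lies in $D$.

Suppose that $\gamma^{-1}U$ contains $p$ but neither $x_1$ nor $x_2$.
Then $\gamma x_1$ and $\gamma x_2$ lie outside $U$, and hence outside
$D$. So $\gamma\in\Sigma$. Since $\gamma p\in U$ and $U$ misses $Q$, we
have $\gamma p=p$. Only finitely many elements of $\Sigma$ fix $p$.
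Therefore only finitely many translates of $U$ contain $p$ and lie in
$S^{m-1}-\{x_1,x_2\}$. They cannot form a neighborhood basis at $p$, so
$U$ cannot be concentrated at $p$.
\end{proof}

\end{document}
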